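\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Level sets and profiles of solutions to the periodic Fisher-KPP equation with general initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henderson found the precise large time behavior of solutions to the one-dimensional periodic Fisher-KPP equation when the initial datum is eventually monotone and decays, in a regular way, more slowly than $e^{-\sqrt x}$. We remove these restrictions. In any dimension, and for every datum decaying more slowly than all exponentials, we describe the solution up to an error tending uniformly to zero. The profiles that occur are entire solutions, which we classify. For arbitrary initial data, we locate the level sets up to a bounded shift in time. Both results come from one formula: solve the linearized equation with datum $u_0\log(e/u_0)$, suitably averaged, and divide by $t$.
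\end{abstract}

\section{Introduction}

We consider the Fisher-KPP equation \cite{Fisher,KPP}
\begin{equation}\label{e_kpp}
\begin{cases}
u_t=\Delta u+f(x,u), & t>0,\ x\in\R^d,\\
u(0,x)=u_0(x), & x\in\R^d,
\end{cases}
\end{equation}
where $f$ is periodic in $x$ and $u_0:\R^d\to[0,1]$ is measurable. Our aim is to read off from $u_0$ the position of the level sets $E_m(t)=\{x:u(t,x)=m\}$ and the shape of $u$ near them.

Sharp answers are known for particular classes of data. Localized data produce a front that lags logarithmically behind the minimal speed \cite{Bramson,Gartner,HNRR,Shabani}, and an exponential tail may change the lag or the speed \cite{Bramson,AGX,Zhang}. Hamel and Roques \cite{HamelRoques} showed that a tail heavier than every exponential makes the level sets accelerate. Henderson \cite{Henderson} then proved, for $d=1$, that $u$ follows at each point a time shift of the spatially periodic entire solution, and he computed the shift from $u_0(x)$. He assumed that $u_0$ is eventually decreasing and that $(u_0'/u_0)\log u_0\to0$ at $+\infty$.

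Without such assumptions that description is false. The shift is different for $u_0=e^{-x^\alpha}$ with $\alpha\ge2/3$, and even a monotone, slowly decaying datum may produce fronts of minimal speed at arbitrarily large times. We give a description that is valid for all slowly decaying data. Along the way, we obtain a formula for the level sets that requires nothing of $u_0$.

\section{Main results}\label{s_results}

We suppose that $f$ is $\Z^d$-periodic in $x$ (another period $L$ is handled by scaling), that $f$ and $f_u$ are $\delta$-H\"older continuous on $\R^d\times[0,1]$, and that
\[
f(x,0)=f(x,1)=0,\qquad f(x,u)>0\ \text{ for }0<u<1,\qquad u\mapsto f(x,u)/u\ \text{ is nonincreasing}.
\]
Put $r=f_u(\cdot,0)>0$, $\bar r=\max r$, and $g(x,u)=r(x)-f(x,u)/u$. Then $g$ is nondecreasing in $u$, and
\begin{equation}\label{e_g}
0\le g\le\bar r,\qquad g(x,u)\le r(x)-f_u(x,u)\le Cu^\delta .
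\end{equation}

Let $G_t(x,y)$ be the heat kernel of $\cL=\Delta+r$. For $p\in\R^d$, let $k(p)$ and the periodic function $\psi_p>0$ solve $\cL(e^{-p\cdot x}\psi_p)=k(p)e^{-p\cdot x}\psi_p$, with $\int_{[0,1]^d}\psi_p\psi_{-p}=1$ and $\psi_p(0)=\psi_{-p}(0)$. The function $k$ is analytic and even, $|p|^2<k(p)\le|p|^2+\bar r$, and $D^2k>0$ (see Lemma~\ref{p_kernel}). Define
\[
\ell(q)=\min_p\,[k(p)-p\cdot q],\qquad \cW=\{q:\ell(q)\ge0\},\qquad k_0=k(0)=\ell(0).
\]
Whenever a velocity $q$ is given, $p=p(q)=-\nabla\ell(q)$ denotes the minimizer. The compact convex set $\cW$ is the Wulff shape of the medium. If $r\equiv1$, then $\ell(q)=1-|q|^2/4$.

\subsection{Arbitrary initial data}

For $j\in\Z^d$, let $Q_j=j+[0,1)^d$, and write $\bar w(y)=\int_{Q_j}w$ when $y\in Q_j$. The central quantity of this paper is
\begin{equation}\label{e_V}
V(t,x)=\frac1t\int_{\R^d}G_t(x,y)\,u_0(y)\log\frac{e}{\bar u_0(y)}\,dy .
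\end{equation}

\begin{thm}\label{p_general}
Let $u_0^n:\R^d\to[0,1]$ be any measurable functions, with corresponding $u^n$ and $V^n$. Let $t_n\to\infty$ and $x_n\in\R^d$. Then
\[
u^n(t_n,x_n)\to0\iff V^n(t_n,x_n)\to0,\qquad
u^n(t_n,x_n)\to1\iff V^n(t_n,x_n)\to\infty .
\]
\end{thm}

\begin{cor}\label{p_level}
For each $m\in(0,1)$ there are $C_m$, $s_m$, and $t_m$, independent of $u_0$, such that for $t\ge t_m$,
\[
E_m(t)\subset\{C_m^{-1}\le V(t,\cdot)\le C_m\},\qquad
\{V(t-s_m,\cdot)\ge1\}\subset\{u(t,\cdot)>m\}\subset\{V(t+s_m,\cdot)\ge1\}.
\]
\end{cor}

For nonzero, compactly supported data, $V\asymp t^{-1-d/2}e^{t\ell(x/t)}$ when $x/t$ is bounded, which gives the lags found in \cite{Bramson,Gartner,HNRR,Shabani}. Here is a second example. Let $d\ge2$ and $r\equiv1$, and let $u_0$ be the indicator of $\{x_d\le\gamma(x')\}$, where $\gamma$ is locally bounded and $\gamma(x')/\log|x'|\to\sigma\ge1-d$ at infinity. For fixed $x'$ and $z=O(\log t)$,
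\[
V(t,x',2t+z)=t^{-1-d/2+o(1)}e^{-z}\int_{\R^{d-1}}(1+|y'|)^\sigma e^{-|y'|^2/4t}dy'=t^{(\sigma-3)/2+o(1)}e^{-z}.
\]
The level sets therefore lie at $x_d=2t-\frac{3-\sigma}2\log t+o(\log t)$. This is the lag conjectured by Hamel and Rossi \cite[Section 4.2]{HamelRossi}.

\subsection{Slowly decaying initial data}

We first identify the possible profiles. Let $\cE$ be the set of solutions $0\le U<1$ of $U_t=\Delta U+f(x,U)$ on $\R\times\R^d$, with the topology of locally uniform convergence. For $U\in\cE$, let $\nu^U_\tau$ be the image of the measure
\[
\ell_+(-y/\tau)\,G_\tau(0,y)\,U(-\tau,y)\,dy
\]
under $y\mapsto-y/\tau$, where $\ell_\pm=\max(\pm\ell,0)$.

\begin{thm}\label{p_entire}
For each $U\in\cE$, the measures $\nu^U_\tau$ have a weak limit $\mu^U$ as $\tau\to\infty$. The map $U\mapsto\mu^U$ is a homeomorphism from $\cE$ onto the finite nonnegative measures on $\cW$. Its inverse, $\mu\mapsto U_\mu$, satisfies
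\begin{equation}\label{e_shift}
U_\mu(\cdot+s,\cdot+j)=U_{\mu'},\qquad\mu'(dq)=e^{k(p)s-p\cdot j}\mu(dq),\qquad s\in\R,\ j\in\Z^d .
\end{equation}
\end{thm}

By \eqref{e_shift}, a point mass at $0$ gives a spatially periodic solution. A point mass at $q\neq0$ gives a pulsating front of speed $k(p)/|p|$, which is the minimal speed when $q\in\partial\cW$.

We call $u_0$ \emph{slowly decaying} if, with $d_\Sigma$ the distance to some nonempty set $\Sigma\subset\R^d$,
\begin{equation}\label{e_slow}
\lim_{d_\Sigma(y)\to\infty}u_0(y)=0\qquad\text{and}\qquad\inf_y u_0(y)e^{\eps d_\Sigma(y)}>0\ \text{ for every }\eps>0 .
\end{equation}
The front-like setting of \cite{HamelRoques,Henderson} is $\Sigma=(-\infty,0]$. Let $\Pi$ be the nearest point projection onto $\cW$, and let $\mu_{t,x}$ be the image of
\[
t^{-1}G_t(x,y)\,u_0(y)\log\big(e/\bar u_0(y)\big)\,dy
\]
under $y\mapsto\Pi((x-y)/t)$. Thus $\mu_{t,x}$ has mass $V(t,x)$, and it records the velocities with which this mass arrives at $x$.

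\begin{thm}\label{p_slow}
If $u_0$ satisfies \eqref{e_slow}, then
\[
\lim_{t\to\infty}\ \sup_{j\in\Z^d}\ \sup_{x\in Q_0}\big|u(t,j+x)-U_{\mu_{t,j}}(0,x)\big|=0 .
\]
\end{thm}

\begin{rem}
Monotonicity does not reduce this to a single profile. Let $d=1$ and $a_n=2^{4^n}$. Let $u_0=e^{-a_n}$ on $[a_n^2,a_{n+1}^2)$ for $n\ge0$, and $u_0=1$ on $(-\infty,a_0^2)$. Then \eqref{e_slow} holds. At time $t_n=a_n^2$, pick $j_n>a_{n+1}^2$ with $V(t_n,j_n)\asymp1$. Only the step of height $e^{-\sqrt{t_n}}$ contributes, so \eqref{e_kernel} below shows that $\mu_{t_n,j_n}$ concentrates at the right endpoint of $\cW$. The limits are fronts of minimal speed. At these points, $e^{t_n\cL}u_0$ is of order $\sqrt{t_n}$, so the logarithm in \eqref{e_V} cannot be dropped.
\end{rem}

\subsection{Explicit formulas}

Let $\varphi$ be the spatially periodic entire solution with $\varphi(t,x)\sim e^{k_0t}\psi_0(x)$ as $t\to-\infty$, and let $\langle\psi_0\rangle=\int_{Q_0}\psi_0$. The limits in the hypotheses below are taken as $d_\Sigma\to\infty$, and $b$ need only be differentiable where $d_\Sigma$ is large.

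\begin{thm}\label{p_flat}
Suppose that $u_0=e^{-b}$ satisfies \eqref{e_slow} and that $\nabla b\to0$. Then
\[
\lim_{t\to\infty}\sup_x\big|u(t,x)-\varphi\big(k_0^{-1}\log Y(t,x),x\big)\big|=0
\]
for each of the following choices of $Y$:
\begin{enumerate}
\item[(i)] $Y=e^{t\cL}u_0/\psi_0$;
\item[(ii)] $Y=\langle\psi_0\rangle\sup_y e^{t\ell((x-y)/t)}u_0(y)$, provided that $b\,|D^2b|\to0$;
\item[(iii)] $Y=\langle\psi_0\rangle e^{k_0t}u_0(x)$, provided that $b\,|\nabla b|^2\to0$.
\end{enumerate}
\end{thm}

Part (iii) gives the profile and location found in \cite{Henderson}, where $d=1$, $u_0$ is eventually monotone, and $b\,|b'|\to0$. For the tail $u_0=e^{-x^\alpha}$, that paper requires $\alpha<1/2$, part (iii) allows $\alpha<2/3$, and part (ii) allows every $\alpha<1$. The exponent $2/3$ is optimal. Indeed, $k(p)=\max_q[\ell(q)+pq]$, so where $x^\alpha=k_0t+O(1)$, the values of $\log Y$ in (ii) and (iii) differ by
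\[
\big(\tfrac12k''(0)+o(1)\big)\,\alpha^2\,t\,x^{2\alpha-2}\asymp t^{3-2/\alpha}.
\]

\subsubsection*{Related work}

The closest work is \cite{Henderson}, together with \cite{HamelRoques}. A remark in \cite{Henderson} announces, without proof, a version for all slowly decaying data with an error linear in time. Liang, Xu, and Zhou \cite{LXZ} recently treated almost periodic media. For slowly decaying data with some regularity, they determine $\log u_0$ on the level sets up to $o(t)$. For arbitrary data and much more general coefficients, Zlato\v s \cite{Zlatos} approximates $u$, up to shifts of $o(t)$ in time, by a supremum of nonlinear solutions with localized data. For the tails $x^ke^{-\lambda x}$ on the homogeneous line, finer results than Corollary~\ref{p_level} are in \cite{Bramson,AGX,Zhang}. We do not compute the bounded shift for data that are not slowly decaying.

The use of measures to describe entire solutions is due to Hamel and Nadirashvili \cite{HN}, in homogeneous media. Guo, Wang, and Zhou \cite{GWZ} recently proved, for concave $f=f(u)$, their conjecture that these solutions are dense among all entire solutions. That paper also represents the critical and subcritical parts of a solution by measures, and a normalization by $a\log(1/a)$ appears there for the critical part. The homogeneous, concave case of Theorem~\ref{p_entire} should be regarded as essentially theirs. Our proof is different and covers periodic media.

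The use of bridges and the Feynman-Kac formula for this equation goes back to Bramson \cite{Bramson}. The weight $u\log(e/u)$ is an analogue of the derivative martingale of Lalley and Sellke \cite{LS}. The kernel asymptotics \eqref{e_kernel} can be found in \cite{HKN}; we include the standard spectral proof because we need a rate.

\subsubsection*{Plan of the paper}

In Section~\ref{s_level}, we show that a weighted entropy of $u$ is almost conserved, and we deduce Theorem~\ref{p_general}. In Section~\ref{s_entire}, we show by a Doeblin-type argument that an entire solution is determined by its measure. Section~\ref{s_conv} combines these facts to prove Theorems~\ref{p_entire}, \ref{p_slow}, and~\ref{p_flat}. Two lemmas on the linearized problem are proved in Section~\ref{s_linear}.

\subsubsection*{Notation}

Unless we say otherwise, the positive constants $c$ and $C$ depend only on $d$ and $f$. We write $F(a)=a\log(e/a)$ and $\Lambda(n)=\log^{d+1}(en)$.

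\section{Location of the level sets}\label{s_level}

We begin by stating the two linear lemmas. Let $\Gamma^p_t$ be the centered Gaussian density with covariance $tD^2k(p)$.

\begin{lem}\label{p_kernel}
We have $D^2k>0$. Uniformly for $t\ge1$, $x,y\in\R^d$, and $p$ in a bounded set,
\[
G^p_t(x,y):=e^{p\cdot(x-y)-k(p)t}G_t(x,y)=\psi_p(x)\psi_{-p}(y)\,\Gamma^p_t(x-y-t\nabla k(p))+O(t^{-(d+1)/2}).
\]
\end{lem}

Recall also that $G_t$ lies between the Gaussian heat kernel and $e^{\bar rt}$ times that kernel. Hence, for $t\ge1$ and $q=(x-y)/t$ in a bounded set,
\begin{equation}\label{e_kernel}
G_t(x,y)=t^{-d/2}e^{t\ell(q)}\bigg[\frac{\psi_p(x)\psi_{-p}(y)}{\sqrt{\det(2\pi D^2k(p))}}+O(t^{-1/2})\bigg]\asymp t^{-d/2}e^{t\ell(q)} .
\end{equation}
In particular, if $s$ and $x'-x$ are bounded, then, uniformly as $t\to\infty$,
\begin{equation}\label{e_ratio}
\frac{G_{t+s}(x',y)}{G_t(x,y)}=e^{k(p)s-p\cdot(x'-x)}\frac{\psi_p(x')}{\psi_p(x)}+o(1).
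\end{equation}
Fix $R\ge\sqrt d$ so large that $\ell(q)\le-1$ for $|q|\ge R$ and
\begin{equation}\label{e_far}
G_t(x,y)\le e^{-(\bar r+10)t-|x-y|}\qquad\text{for }t\ge1,\ |x-y|\ge Rt .
\end{equation}
We call such points $y$ \emph{far}, and the others \emph{near}. Since $u_0\log(e/\bar u_0)$ has integral at most $1$ on each $Q_j$, far points contribute $O(e^{-t})$ to $V$.

The \emph{bridge} from $y$ to $x$ of duration $\tau$ is the Markov process $X$ whose law up to time $\theta<\tau$ has density
\[
e^{\int_0^\theta r(X)}\,G_{\tau-\theta}(x,X_\theta)/G_\tau(x,y)
\]
with respect to Brownian motion with generator $\Delta$ started at $y$. With $q=(x-y)/\tau$, we define its deviation and its velocity by
\[
W_\theta=X_\theta-y-\theta q,\qquad q_\theta=\frac{x-X_\theta}{\tau-\theta}=q-\frac{W_\theta}{\tau-\theta}.
\]

\begin{lem}\label{p_bridge}
Uniformly for $\tau\ge4$, $1\le n\le\tau/2$, and $q$ in a bounded set:
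\begin{enumerate}
\item[(a)] $\PP(\sup_{\theta\le n}|W_\theta|\ge a\sqrt n)\le Ce^{-ca}$ for all $a>0$.
\item[(b)] The density of $W_n$ is at most $Cn^{-d/2}$, and it is at least $cn^{-d/2}$ on $\{|w|\le3\sqrt n\}$.
\item[(c)] $|\E\,\ell(q_\sigma)-\ell(q)|\le C\Lambda(n)/\tau$ for every, possibly randomized, stopping time $\sigma\le n$.
\end{enumerate}
\end{lem}

Now fix $(t,x)$ and $u\not\equiv0$. For $s<t$, we always write $\tau=t-s$, and we define
\[
\rho_s(y)=G_\tau(x,y)u(s,y),\quad h=\log\frac eu,\quad M(s)=\int\rho_s,\quad H(s)=\int\rho_s\,h(s,\cdot),\quad I(s)=\frac{H(s)}\tau .
\]
Then $M\le H$, and $M$ is nonincreasing. By \eqref{e_g},
\begin{equation}\label{e_mass}
e^{-\bar r\tau}M(s)\le u(t,x)\le M(s).
\end{equation}
The mass $M$ may drop by a power of $t$. The key fact is that $I$ hardly changes.

\begin{prop}\label{p_conserved}
There is $A_0$ with the following property. If $A\ge A_0$, $\|u_0\|_\infty\le e^{-A}$, $A_0\le T\le t/2$, and $V(t,x)\le T/4$, then
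\[
|I(t-T)-V(t,x)|\le C\min(A,T)^{-1/5}\big(V(t,x)+T^{-2}\big).
\]
\end{prop}

\subsection{Proof of Theorem~\ref{p_general} and Corollary~\ref{p_level}}

Increase $A_0$ so that $A_0\ge4$ and $CA_0^{-1/5}\le1/4$, and put $\eps_0=e^{-A_0}$. Let $u^\eps$, $V^\eps$, and $I^\eps$ correspond to the datum $\eps u_0$, where $0<\eps\le\eps_0$. Since $\eps u$ is a sub-solution, $\eps u\le u^\eps\le u$. Also $\eps V\le V^\eps\le F(\eps)V\le V$, and $V^\eps$ is continuous in $\eps$.

If $V(t,x)\le1$, then \eqref{e_mass} and Proposition~\ref{p_conserved} give
\begin{equation}\label{e_upper}
\eps_0u(t,x)\le TI^{\eps_0}(t-T)\le2TV(t,x)+T^{-1}\qquad\text{for }A_0\le T\le t/2 .
\end{equation}
Suppose instead that $V(t,x)\ge\eta$, where $\eta\in(0,1]$. Choose $\eps\le\eps_0$ with $V^\eps(t,x)=\eps_0\eta$, and then $T=T(\eta)\ge A_0$ with $T^{-2}\le\eps_0\eta$. For $t\ge2T$, we get $I^\eps(t-T)\ge\eps_0\eta/2$. Since $F(a)\le2\sqrt a$, the Cauchy-Schwarz inequality gives $H(t-T)^2\le4e^{\bar rT}M(t-T)$ for any solution. Applying this and \eqref{e_mass} to $u^\eps$, we obtain
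\begin{equation}\label{e_lower}
u(t,x)\ge c(\eta)>0 .
\end{equation}
The first equivalence follows from \eqref{e_upper} and \eqref{e_lower}.

For fixed $s\ge0$, \eqref{e_ratio}, \eqref{e_far}, and $k\ge k_0$ show that, uniformly in $x$ and $u_0$ as $t\to\infty$,
\begin{equation}\label{e_growth}
\tfrac12e^{k_0s}V(t-s,x)-o(1)\le V(t,x)\le C_sV(t-s,x)+o(1).
\end{equation}
After lattice translations and passing to a subsequence, $x_n\to x$ and $u^n(t_n+\cdot,\cdot)$ converges to an entire solution $U$. If $V^n(t_n,x_n)\to\infty$, then \eqref{e_growth} and \eqref{e_lower} give $U(-s,x)\ge c(1)$ for every $s\ge0$. The Harnack inequality and the hair trigger effect \cite{AW} then force $U\equiv1$. Conversely, if $U(0,x)=1$, then $U\equiv1$ by the strong maximum principle. By \eqref{e_upper}, there is $\eta_0>0$ such that $\liminf V^n(t_n-s,x_n)\ge\eta_0$ for every $s\ge0$. Hence $V^n(t_n,x_n)\to\infty$, by \eqref{e_growth}.

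This proves the theorem. The corollary follows by contradiction, using \eqref{e_growth} once more. \qed

\subsection{The conservation law}

We need two estimates, in which we write $\bar M=M(s)+\tau^{-2}$. The first bounds the change in $I$ by $M/\tau$, up to logarithms. The second implies that $M$ is much smaller than $H$.

\begin{lem}\label{p_block}
If $s\ge1$, $\tau\ge20$, $M(s)\le\tau^2$, and $1\le n\le\tau/2$, then
\[
|I(s')-I(s)|\le C\Lambda(n)\bar M/\tau\qquad\text{for all }s'\in[s,s+n].
\]
\end{lem}

\begin{lem}\label{p_repulsion}
There are $n_0\ge10$ and $c\in(0,1)$ such that, if $s\ge1$ and $n_0\le n\le\tau/2$, then
\[
M(s+n)\le(1-c)M(s)+Cn^{-1/2}H(s)+C\tau^{-2}.
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{p_conserved}]
We may assume that $A\le T$. Write $V=V(t,x)$ and $B=V+T^{-2}$.

We first compare $I(1)$ with $V$. Let $w=e^{\cL}u_0$, so that $u(1,\cdot)=(1+O(e^{-\delta A}))w$. The measure
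\[
\pi(dy,dz)=G_{t-1}(x,z)G_1(z,y)u_0(y)\,dy\,dz
\]
has mass $M(0)\le tV/A$. The integrals of $\log(e/\bar u_0(y))$ and $\log(e/w(z))$ against $\pi$ are $tV$ and $(1+O(e^{-\delta A}))H(1)$, respectively. Moreover,
\[
-C-C|z-y|^2\le\log\frac{w(z)}{\bar u_0(y)}\le\frac{w(z)}{\bar u_0(y)} .
\]
The right side has $\pi$-integral at most $CM(0)$, because $\int G_1(z,y)(u_0/\bar u_0)(y)\,dy\le C$. Since $|z-y|^2G_1(z,y)\le CG_2(z,y)$, \eqref{e_kernel} and \eqref{e_far} give $\int|z-y|^2d\pi\le C(M(0)+e^{-t})$. Hence $|I(1)-V|\le C(V/A+e^{-t})$.

Next, $M(1)\le2H(1)/A$, since $u(1,\cdot)\le e^{\bar r-A}$. Lemma~\ref{p_block}, with $s=1$ and $n=A-1$, gives $|I-V|\le CA^{-1/5}B$ on $[1,A]$.

Finally, let $s\in[A,t-T]$ and $\lambda=\min(s,t-s)$, and suppose that $I\le2B$ on $[1,s]$. Apply Lemma~\ref{p_repulsion}, with $n=\sqrt\lambda$, on $\lfloor\sqrt\lambda/2\rfloor$ consecutive intervals ending at $s$. On these, $M\le H\le3\tau B$. We find that
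\[
M(s)\le C\lambda^{-1/4}\tau B+C\tau^{-2}.
\]
As $M(s)\le2B\tau\le\tau^2$, Lemma~\ref{p_block} applies and yields
\[
|I(s')-I(s)|\le C\lambda^{-1/5}B\qquad\text{for }s\le s'\le s+\lambda/2 .
\]
Use this along $s_0=A$, $s_{i+1}=\min(s_i+\lambda_i/2,\,t-T)$, until $t-T$ is reached. The numbers $\lambda_i\ge A$ first increase and then decrease geometrically, so $\sum\lambda_i^{-1/5}\le CA^{-1/5}$. If $A_0$ is large, the bound $I\le2B$ propagates by induction, and summing gives the claim.
\end{proof}

\subsection{Proofs of the two estimates}

Let $s\ge1$, $\tau\ge20$, and $1\le n\le\tau/2$. For $a\ge1$, define
\[
\rho^{(a)}(y)=\sup\{\rho_\theta(z):\theta\in[s,s+n],\ |z-y|\le a\}.
\]
For integers $0\le i\le n$ and $|x-j|\le2R\tau$, the Harnack inequality for $u$ and \eqref{e_kernel} bound $\rho$ on $[s+i,s+i+1]\times Q_j$ by $C\int_{Q_j}\rho_{s+i+2}$. The other cubes are controlled by \eqref{e_far}. Since $M$ is nonincreasing, summing gives
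\begin{equation}\label{e_max}
\int\rho^{(a)}\le Cna^d\bar M,\qquad\sup\rho^{(1)}\le Cn\bar M .
\end{equation}
If $M(s)\le\tau^2$, then $\rho_s\le C\tau^2$. Treating separately the far points and the near points where $\rho_s\le\tau^{-d-3}$, we get
\begin{equation}\label{e_entropy}
\int\rho_s|\log\rho_s|\le C\bar M\log\tau,\qquad
\int\rho_s(y)\Big|h(s,y)-\tau\ell_+\Big(\frac{x-y}\tau\Big)\Big|\,dy\le C\bar M\log\tau .
\end{equation}
The second bound follows from the first, \eqref{e_kernel}, and the identity $h=1+\log G-\log\rho\ge0$.

We work with the following measure $\mathbf P$ on paths, of total mass $M=M(s)$, and write $\mathbf E$ for its integral. Start from a point $Y$ with density $\rho_s$ at time $s$, and run the bridge that reaches $x$ at time $t$. Kill it at rate $g(X_\theta,u(\theta,X_\theta))$, and let $\zeta$ be the killing time. By the Feynman-Kac formula,
\begin{equation}\label{e_fk}
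\mathbf P(\zeta>\theta,\ X_\theta\in dz)=\rho_\theta(z)\,dz,\qquad
\mathbf P(\zeta\in d\theta,\ X_\zeta\in dz)=g\,\rho_\theta(z)\,dz\,d\theta .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{p_block}]
Let $\sigma=\min(\zeta,s')$ and $Z=X_\sigma$. By \eqref{e_g}, $\mathbf P(\zeta\le s',\ h(\sigma,Z)>a)\le M\min(1,Cne^{-\delta a})$. Therefore
\[
I(s')-I(s)=\mathbf E[\Xi]+O\Big(\frac{M\log(en)}\tau\Big),\qquad
\Xi=\frac{h(\sigma,Z)}{t-\sigma}-\frac{h(s,Y)}\tau .
\]
As $uh^2\le C$, \eqref{e_fk} gives $\mathbf E[\Xi^2]\le Cne^{\bar r\tau}$. By \eqref{e_far} and the Cauchy-Schwarz inequality, far $Y$ contribute $O(e^{-\tau})$. From now on we restrict to near $Y$.

Let $q=(x-Y)/\tau$ and $q_\sigma=(x-Z)/(t-\sigma)$. Insert $h=1+\log G-\log\rho$ into $\Xi$. Use \eqref{e_kernel} if $|q_\sigma-q|\le1$, and the Gaussian bounds otherwise. This gives
\[
\Xi=\ell(q_\sigma)-\ell(q)-\frac1{t-\sigma}\log\frac{\rho_\sigma(Z)}{\rho_s(Y)}
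+O\Big(\frac1\tau+\frac n{\tau^2}\big(\log\tau+|\log\rho_s(Y)|\big)+|q_\sigma-q|^2\Big).
\]
By Lemma~\ref{p_bridge}(c), $\ell(q_\sigma)-\ell(q)$ contributes $O(M\Lambda(n)/\tau)$. The error term contributes $O(\bar M\log(en)/\tau)$, by Lemma~\ref{p_bridge}(a), \eqref{e_entropy}, and the inequality $n\log\tau\le\tau\log(en)$.

It remains to estimate the ratio. Let $a\ge1$ and $a'=(R+1)na$. Outside a set of measure $CMe^{-ca}$, we have $|Z-Y|\le a'$. If in addition $|\log(\rho_\sigma(Z)/\rho_s(Y))|>a$, then
\[
\rho_s(Y)\le e^{-a}\rho^{(a')}(Y)\qquad\text{or}\qquad\rho_\sigma(Z)\le e^{-a}\rho^{(a')}(Z).
\]
By \eqref{e_fk} and \eqref{e_max}, these events have measure at most $Cne^{-a}\int\rho^{(a')}\le Cn^{d+2}a^de^{-a}\bar M$. Their measure is also at most $M$. Integrating in $a$ gives $\mathbf E|\log(\rho_\sigma(Z)/\rho_s(Y))|\le C\bar M\log(en)$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{p_repulsion}]
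The idea is that a particle starting where $u\ge e^{-\beta\sqrt n}$ has a fair chance of reaching a point where linear growth would violate $u\le1$. Nearly all such particles must be killed.

Let $\beta>0$ be small, and let $\mathcal A$ be the set of near $y$ with $G_\tau(x,y)\ge\tau^{-d-2}$ and $h(s,y)\le\beta\sqrt n$. Then
\[
\int_{\mathcal A}\rho_s\ge M-\frac{H(s)}{\beta\sqrt n}-C\tau^{-2}.
\]
For $y\in\mathcal A$ and $q=(x-y)/\tau$, \eqref{e_kernel} gives $n\ell(q)\ge-C\log n$ and
\[
\log G_n(y+nq+w,y)=n\ell(q)-p\cdot w+O(\log n)\qquad\text{for }|w|\le\sqrt n .
\]
Either $\ell(q)\ge k_0/2$ or $|p|\ge c$. In both cases, the right side exceeds $2\beta\sqrt n$ on a fixed fraction of this ball, once $\beta$ is small and $n$ is large. Put $Z=X_{s+n}$, for the bridge without killing. By Lemma~\ref{p_bridge}(b), the event
\[
\mathcal B=\big\{Y\in\mathcal A,\ |Z-Y|\le(R+1)n,\ u(s,Y)G_n(Z,Y)\ge e^{\beta\sqrt n}\big\}
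\]
has measure at least $c\int_{\mathcal A}\rho_s$. On $\mathcal B$, the bound $u\le1$ and the upper bound in Lemma~\ref{p_bridge}(b) give
\[
\rho_{s+n}(Z)\le e^{-\beta\sqrt n}u(s,Y)G_n(Z,Y)G_{\tau-n}(x,Z)\le Ce^{-\beta\sqrt n}\rho_s(Y)\le Ce^{-\beta\sqrt n}\rho^{((R+1)n)}(Z).
\]
By \eqref{e_fk} and \eqref{e_max}, $\mathbf P(\mathcal B,\ \zeta>s+n)\le Cn^{d+1}e^{-\beta\sqrt n}\bar M$. Since $M(s)-M(s+n)\ge\mathbf P(\mathcal B,\ \zeta\le s+n)$, the lemma follows when $n_0$ is large.
\end{proof}

\section{Characterization of the entire solutions}\label{s_entire}

In this section, we prove the following.

\begin{prop}\label{p_unique}
For each $U\in\cE$, the limit $\mu^U$ exists, and it transforms under translations as in \eqref{e_shift}. If $\mu^{U_1}=\mu^{U_2}$, then $U_1=U_2$.
\end{prop}

Constants may now depend on the solutions, and $\tau$ is large. We use the notation of Section~\ref{s_level} with $(t,x)=(0,0)$ and $s=-\tau$. For entire solutions, the restriction $s\ge1$ is not needed. The velocity of the point $(-\tau,y)$ is $q=-y/\tau$.

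\subsection{Existence of the measure}

Since $U(0,0)<1$, Theorem~\ref{p_general} shows that $V(\tau,0)$, computed from the datum $U(-\tau,\cdot)$, stays bounded. By Jensen's inequality on each cube and \eqref{e_kernel}, $I(-\tau)$ is bounded as well. Thus $M(-\tau)\le H(-\tau)\le C\tau$.

Apply Lemma~\ref{p_repulsion} $N$ times with $n=\tau/N$, where $(1-c)^N\le1/4$. This gives $M(-\tau)\le\frac14M(-2\tau)+C\sqrt\tau$. Iterating, and then using \eqref{e_entropy}, we obtain
\begin{equation}\label{e_sqrt}
M(-\tau)\le C\sqrt\tau,\qquad\nu^U_\tau(\cW)=I(-\tau)+O(\tau^{-1/3})\le C .
\end{equation}

Let $U_1,U_2\in\cE$, $w=U_1-U_2$, and $\nu_\tau=\nu_\tau^{U_1}-\nu_\tau^{U_2}$. Because $f/u$ is nonincreasing and \eqref{e_g} holds,
\[
w_t=\cL w-\gamma w,\qquad\text{with}\qquad g(x,\max(U_1,U_2))\le\gamma\le C\max(U_1,U_2)^\delta .
\]
By \eqref{e_max}, $G_\theta(0,z)U_i(-\theta,z)\le C\tau^2$ for $\theta\in[\tau/2,\tau]$. Hence \eqref{e_kernel} provides a large $C_1$ such that, at times in $[-\tau,-\tau/2]$,
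\begin{equation}\label{e_safe}
\gamma\le C\tau^{-3}\quad\text{at all points whose velocity satisfies}\quad\ell\ge C_1\tau^{-1}\log\tau .
\end{equation}

Fix $\tau'\in[\tau/2,\tau]$. Run the bridge from $(-\tau,y)$ to $(0,0)$, killed at rate $\gamma$. Let $K_y(dq')$ be $\ell_+(q')$ times the law of its velocity $q'$ at time $-\tau'$, restricted to survival. The Feynman-Kac formula reads
\begin{equation}\label{e_K}
\nu_{\tau'}=\int G_\tau(0,y)\,w(-\tau,y)\,K_y\,dy .
\end{equation}

\begin{lem}\label{p_transport}
Let $\rho(y)=G_\tau(0,y)(U_1+U_2)(-\tau,y)$. Then
\[
\int\rho(y)\,|K_y(\cW)-\ell_+(q)|\,dy\le C\tau^{-1/3},\qquad
\int\rho(y)\int|q'-q|\,K_y(dq')\,dy\le C\tau^{-1/2}.
\]
\end{lem}

\begin{proof}
Far points are negligible. For near $y$, let $\sigma$ be the earlier of the killing time and $-\tau'$. Lemma~\ref{p_bridge}(c) gives
\[
|K_y(\cW)-\ell_+(q)|\le|K_y(\cW)-\ell(q)|\le\E_y[\ell_-(q_\sigma)]+\E_y[\ell_+(q_\sigma);\text{ killed}]+C\Lambda(\tau)/\tau .
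\]
By \eqref{e_safe}, the second term on the right is at most $C\tau^{-1}\log\tau$.

For the first term, start the bridge with density $\rho$. Since $\gamma\ge g(x,U_i)$, the surviving density at time $-\theta$ is at most $G_\theta(0,\cdot)(U_1+U_2)\le2G_\theta(0,\cdot)$, and the density of killing is at most $CG_\theta(0,\cdot)$. By \eqref{e_kernel} and \eqref{e_far}, points with $\ell<-C_1\tau^{-1}\log\tau$ contribute at most $C\tau^{-1}$ if $C_1$ is large. The other points contribute at most $C\tau^{-1}\log\tau\int\rho$. As $\int\rho\le C\sqrt\tau$, the first bound follows.

The second bound follows from \eqref{e_sqrt}, the inequality $\ell_+(q')\le\ell_+(q)+C|q'-q|$, and the estimates $\E_y|q'-q|^i\le C\tau^{-i/2}$ for $i=1,2$.
\end{proof}

For a bounded Lipschitz function $\chi$, the lemma bounds $|\nu_\tau(\chi)-\nu_{\tau'}(\chi)|$ by $C\tau^{-1/3}\|\chi\|_\infty+C\tau^{-1/2}\operatorname{Lip}\chi$. Take $U_2=0$ and sum over dyadic scales. We see that $\mu^U$ exists and that
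\begin{equation}\label{e_rate}
|\nu^U_\tau(\chi)-\mu^U(\chi)|\le C\tau^{-1/3}\|\chi\|_\infty+C\tau^{-1/2}\operatorname{Lip}\chi .
\end{equation}
A translation of $U$ by $(s,j)$ multiplies the kernel by the ratio in \eqref{e_ratio}, and it changes the near velocities by $O(1/\tau)$. Since $M(-\tau)/\tau\to0$, the rule \eqref{e_shift} follows.

\subsection{Uniqueness}

Take $\tau'=\tau/2$. Fix $\eps\in(0,1)$, and consider the convex set $\Omega=\{\ell\ge\eps\tau^{-1/2}\}$.

\begin{lem}\label{p_doeblin}
There is $\kappa=\kappa(\eps)\in(0,1)$ with the following property for large $\tau$. For each $q^*\in\Omega$ there is a probability measure $\pi$ such that $K_y\ge\kappa\,\ell(q)\,\pi$ whenever $q\in\Omega$ and $|q-q^*|\le\eps^{-1}\tau^{-1/2}$.
\end{lem}

\begin{proof}
Divide $[-\tau,-\tau/2]$ into $N$ steps of length $n=\tau/(2N)$, where $N=N(\eps)$ is large. Let $q^0=q,q^1,\dots,q^N=q^*$ be equally spaced on a segment, and let $B_i$ be the ball of radius $\sqrt n/\tau$ about $q^i$.

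Moving the velocity from any point of $B_i$ to any point of $B_{i+1}$ in one step requires a deviation of at most $2\sqrt n+\sqrt\tau/(\eps N)\le3\sqrt n$. By Lemma~\ref{p_bridge}(b), the law of the new velocity dominates $c$ times the uniform law on $B_{i+1}$.

Given the two ends of the step, the path is a bridge of duration $n$ with bounded velocity. Apply Lemma~\ref{p_bridge}(a) to its two halves, using the symmetry of $G$. With probability at least $3/4$, the path stays within $C\sqrt n$ of its chord. In that case, its velocity toward $(0,0)$ stays within $C(N\tau)^{-1/2}$ of $q^i\in\Omega$, so that $\ell\ge\eps\tau^{-1/2}/2$ along the path. By \eqref{e_safe}, it survives the step with conditional probability at least $1/2$.

After $N$ steps, the surviving law dominates $(c/2)^N\pi$, where $\pi$ is uniform on $B_N$. Finally, $\ell\ge\ell(q^*)/2\ge c\,\eps^2\ell(q)$ on $B_N$.
\end{proof}

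Suppose now that $\mu^{U_1}=\mu^{U_2}$, and let $D(\tau)$ be the total variation of $\nu_\tau$. Choose a partition of unity $\{\chi_i\}$ whose supports have diameter at most $\eps^{-1}\tau^{-1/2}$, such that every sum $\sum\pm\chi_i$ has Lipschitz constant at most $C\eps\sqrt\tau$. By \eqref{e_sqrt} and \eqref{e_rate},
\[
|\nu_\tau|(\Omega^c)\le C\eps,\qquad\sum_i|\nu_\tau(\chi_i\mathbf 1_\Omega)|\le C\eps+C\tau^{-1/3},
\]
with $C$ independent of $\eps$. For each $\chi_i$ whose support meets $\Omega$, let $\pi_i$ be given by Lemma~\ref{p_doeblin} for a point of the intersection. Then
\[
K_y=\kappa\,\ell(q)\mathbf 1_\Omega(q)\sum_i\chi_i(q)\pi_i+K_y',\qquad K_y'\ge0 .
\]
Insert this into \eqref{e_K} and use Lemma~\ref{p_transport}. We get
\[
D(\tau/2)\le\kappa\sum_i|\nu_\tau(\chi_i\mathbf 1_\Omega)|+D(\tau)-\kappa|\nu_\tau|(\Omega)+C\tau^{-1/3}
\le(1-\kappa)D(\tau)+C\kappa\eps+C\tau^{-1/3}.
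\]
Since $D$ is bounded, $\limsup D\le C\eps$. Hence $D(\tau)\to0$.

To conclude, we estimate the quantity $V(\tau,0)$ of the datum $|w(-\tau,\cdot)|$. Concavity gives $F(a)\le\eta+a\log(1/\eta)$ for every $\eta>0$. Use this on each near cube, with $\eta=\tau^{-d}e^{-\tau\ell(q)}$ evaluated at a corner. With \eqref{e_kernel} and \eqref{e_sqrt}, we obtain
\[
\tau V(\tau,0)\le C+C\tau D(\tau)+C\sqrt\tau\log\tau .
\]
Let $\tilde u_\tau$ solve the equation with datum $|w(-\tau,\cdot)|$ at time $-\tau$. By Theorem~\ref{p_general}, $\tilde u_\tau(0,0)\to0$. By the Harnack inequality, $\tilde u_\tau\to0$ locally uniformly for negative times. But $|w|$ is a sub-solution, because $\gamma\ge g(x,|w|)$, and so $|w|\le\tilde u_\tau$. Thus $w$ vanishes for negative times, and hence for all times. This proves Proposition~\ref{p_unique}. \qed

\section{Convergence to the entire solutions}\label{s_conv}

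The three remaining theorems rest on the following lemma.

\begin{lem}\label{p_small}
Suppose that $\|u_0^n\|_\infty\to0$ and $t_n\to\infty$, and that the corresponding measures $\mu^n_{t_n,0}$ converge weakly to a finite measure $\mu$. Then $u^n(t_n+\cdot,\cdot)$ converges locally uniformly to some $U\in\cE$, and $\mu^U=\mu$.
\end{lem}

\begin{proof}
Let $U$ be a subsequential limit. By Theorem~\ref{p_general}, $U\in\cE$. By \eqref{e_kernel} and \eqref{e_far}, velocities at a fixed positive distance from $\cW$ contribute $o(1)$ to $V^n(t_n,0)$. Thus \eqref{e_ratio} gives
\[
V^n(t_n,j)\to\int e^{-p\cdot j}\,d\mu\qquad\text{for each }j\in\Z^d .
\]
Apply Proposition~\ref{p_conserved} at $(t_n,j)$ with $T$ large and fixed, and let $n\to\infty$. By dominated convergence,
\[
\frac1T\int G_T(j,y)F(U(-T,y))\,dy=\int e^{-p\cdot j}\,d\mu+O(T^{-1/5}).
\]
As $T\to\infty$, the left side tends to $\int e^{-p\cdot j}\,d\mu^U$, by \eqref{e_sqrt} and Proposition~\ref{p_unique}. The functions $e^{-p(q)\cdot j}$ span an algebra that contains the constants and separates the points of $\cW$. Hence $\mu^U=\mu$. By Proposition~\ref{p_unique}, the limit does not depend on the subsequence.
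\end{proof}

\begin{proof}[Proof of Theorem~\ref{p_entire}]
First let $\mu=\sum a_i\delta_{q_i}$ be a finite sum, with $a_i>0$ and distinct $q_i$ in the interior of $\cW$. Let $u_0^n$ be constant on the cube containing $-nq_i$, with $\int G_n(0,y)u_0^n(y)\,dy=a_i/\ell(q_i)$ over that cube, and let it vanish elsewhere. By \eqref{e_kernel}, $n^{-1}\log(e/u_0^n)\to\ell(q_i)$ on this cube. Thus $\|u_0^n\|_\infty\to0$ and $\mu^n_{n,0}\to\mu$.

By a diagonal argument, every finite measure on $\cW$ arises as in Lemma~\ref{p_small}. So $U\mapsto\mu^U$ is a bijection. Moreover, each pair $(\mu,U_\mu)$ is a limit of pairs $(\mu_{t,0},u(t+\cdot,\cdot))$ with small data and large $t$. A second diagonal argument, with Lemma~\ref{p_small} and Theorem~\ref{p_general}, shows that $\mu\mapsto U_\mu$ is continuous and that
\begin{equation}\label{e_proper}
U_\mu\to1\ \text{ locally uniformly as }\mu(\cW)\to\infty .
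\end{equation}
Sets of measures of bounded mass are relatively compact, so the inverse map is continuous as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{p_slow}]
Take $t_n\to\infty$ and $j_n\in\Z^d$. We may pass to subsequences freely. If $V(t_n,j_n)\to\infty$, then both functions tend to $1$ uniformly on $Q_0$, by Theorem~\ref{p_general} and \eqref{e_proper}.

Otherwise, we may assume that $\mu_{t_n,j_n}$ converges to a finite measure $\mu$. Keeping only $Q_j$ in \eqref{e_V}, we have
\begin{equation}\label{e_inside}
V(t,j)\ge c_\eps t^{-1-d/2}e^{k_0t-\eps d_\Sigma(j)}\qquad\text{for every }\eps>0 .
\end{equation}
Hence $d_\Sigma(j_n)/t_n\to\infty$. Let $u_0^n$ equal $u_0(j_n+\cdot)$ on the cubes that meet the ball $\{|y|\le2Rt_n\}$, and $0$ elsewhere. Then $\|u_0^n\|_\infty\to0$, by \eqref{e_slow}. Since $f_u\le r$, \eqref{e_far} shows that this truncation changes both the measure and the solution on $\{t_n\}\times Q_0$ by $O(e^{-t_n})$. Lemma~\ref{p_small} gives $u(t_n,j_n+\cdot)\to U_\mu(0,\cdot)$ uniformly on $Q_0$. By Theorem~\ref{p_entire}, $U_{\mu_{t_n,j_n}}(0,\cdot)$ has the same limit.
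\end{proof}

\begin{proof}[Proof of Theorem~\ref{p_flat}]
The solution $\varphi$ exists because $e^{k_0t}\psi_0(1-Ce^{\delta k_0t})_+$ and $\min(1,e^{k_0t}\psi_0)$ are ordered periodic sub- and super-solutions. It tends to $1$ as $t\to\infty$, by the hair trigger effect. By \eqref{e_kernel}, $\mu^\varphi=k_0\psi_0(0)\delta_0$. Therefore, with the convention $\varphi(-\infty,\cdot)=0$,
\begin{equation}\label{e_atom}
U_{k_0a\delta_0}(0,x)=\varphi\big(k_0^{-1}\log(a/\psi_0(0)),x\big)\qquad\text{for }a\ge0 .
\end{equation}

Consider a sequence of points $(t,x)$ with $t\to\infty$ and $x\in Q_j$, and pass to subsequences as needed. If $d_\Sigma(x)/t$ is bounded, then $V$ and each $Y$ tend to infinity, as in \eqref{e_inside}, and we are done. So assume that $d_\Sigma(x)/t\to\infty$. Then $b(y)=b(x)+o(t)$ for $|y-x|\le2Rt$. By \eqref{e_kernel} and \eqref{e_far}, $V$ and each $Y$ tend to infinity if $\lim b(x)/t<k_0$, and to zero if $\lim b(x)/t>k_0$. Theorem~\ref{p_general} settles these cases.

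It remains to treat $b(x)/t\to k_0$. Let $v=e^{t\cL}u_0$. For near $y$, we have $t^{-1}\log(e/\bar u_0(y))\to k_0$ uniformly. Velocities bounded away from $0$ make an exponentially small contribution to $v$ and $V$. If $v(t,j)\to\infty$, then $V\to\infty$. If $v(t,j)\to a<\infty$, then $\mu_{t,j}\to k_0a\delta_0$. In either case, \eqref{e_ratio} shows that $v(t,x)/\psi_0(x)$ and $v(t,j)/\psi_0(0)$ have the same limit. Now (i) follows from Theorems~\ref{p_general} and~\ref{p_slow} and \eqref{e_atom}.

For (ii) and (iii), it suffices to show that $v/\psi_0=(1+o(1))Y+O(e^{-t})$. Put
\[
J(y)=t\ell\big((x-y)/t\big)-b(y).
\]
In case (ii), $tD^2J=D^2\ell(q)+o(1)$ at near points, so $J$ is strictly concave there. Its maximum over near points is attained at a velocity tending to $0$, and $e^J\le e^{-t}$ at far points. In case (iii), $J(y)=t\ell(q)-b(x)+o(|y-x|/\sqrt t)$ at near points. In both cases, we apply Laplace's method to \eqref{e_kernel}. Since $D^2\ell(0)=-D^2k(0)^{-1}$, the Gaussian integral cancels the factor $t^{-d/2}\det(2\pi D^2k(0))^{-1/2}$. Since the Gaussian has width $\sqrt t$, the periodic factor $\psi_0(y)$ averages to $\langle\psi_0\rangle$. This gives the claim.
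\end{proof}

\section{Estimates for the linearized problem}\label{s_linear}

\begin{proof}[Proof of Lemma~\ref{p_kernel}]
For $\xi\in[-\pi,\pi]^d$, let
\[
P^\xi_t(x,y)=\sum_{j\in\Z^d}e^{i\xi\cdot(x+j-y)}G^p_t(x+j,y).
\]
This is the kernel on the torus of the semigroup generated by $e^{(p+i\xi)\cdot x}\cL e^{-(p+i\xi)\cdot x}-k(p)$. For $t=1$ and $x,y\in Q_0$, the terms with $j=0,e_1,\dots,e_d$ have modulus bounded below, and their phases differ by the components of $\xi$. Hence $|P_1^\xi|\le e^{-c|\xi|^2}P_1^0$. Since $P^0_t$ preserves $\psi_p$, iteration gives
\[
|P_t^\xi|\le Ce^{-c|\xi|^2t}\qquad\text{for }t\ge1 .
\]

By the Krein-Rutman theorem, the principal eigenvalue at $\xi=0$ is simple and dominant. Analytic perturbation theory then gives, for small $\xi$,
\[
P_t^\xi(x,y)=e^{t(k(p+i\xi)-k(p))}\big(\psi_p(x)\psi_{-p}(y)+O(|\xi|)\big)+O(e^{-ct}).
\]
The previous bound on $|P_1^\xi|$ implies $\operatorname{Re}k(p+i\xi)\le k(p)-c|\xi|^2$, so $D^2k>0$. Now insert the expansion
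\[
k(p+i\xi)-k(p)=i\xi\cdot\nabla k(p)-\tfrac12\xi\cdot D^2k(p)\xi+O(|\xi|^3)
\]
into the inversion formula $G_t^p(x,y)=(2\pi)^{-d}\int e^{-i\xi\cdot(x-y)}P_t^\xi(x,y)\,d\xi$. The main term is the stated Gaussian. The error is at most $C\int(|\xi|+t|\xi|^3)e^{-ct|\xi|^2}d\xi+Ce^{-ct}\le Ct^{-(d+1)/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{p_bridge}]
Let $p=p(q)$, so that $\nabla k(p)=q$.

(a) For Brownian motion and any $p'$, the process
\[
E^{p'}_\theta=\exp\Big(\int_0^\theta r(X)-k(p')\theta+p'\cdot(X_\theta-y)\Big)\frac{\psi_{-p'}(X_\theta)}{\psi_{-p'}(y)}
\]
is a martingale with mean one. Lemma~\ref{p_kernel} and \eqref{e_kernel} give $G^p_{\tau-\theta}\le C\tau^{-d/2}\le CG^p_\tau(x,y)$ for $\theta\le n$. So the density of the bridge is at most $CE^p_\theta$. If $\omega$ is a unit vector and $p'=p+\omega/\sqrt n$, then $E^p_\theta\le CE^{p'}_\theta e^{-\omega\cdot W_\theta/\sqrt n}$ for $\theta\le n$. Stopping when $\omega\cdot W_\theta$ reaches $a\sqrt n$ shows that this happens by time $n$ with probability at most $Ce^{-a}$. Letting $\omega$ run over the signed coordinate vectors gives (a).

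(b) With $z=y+nq+w$, the density of $W_n$ at $w$ is
\[
G^p_{\tau-n}(x,z)\,G^p_n(z,y)/G^p_\tau(x,y).
\]
The upper bound follows from Lemma~\ref{p_kernel}. The lower bound follows from \eqref{e_kernel} and a second order expansion of $\ell$ at $q$.

(c) By Lemma~\ref{p_kernel}, this density equals
\[
\beta\,(\psi_p\psi_{-p})(z)\,\Gamma^p_{\tau-n}(w)\,\Gamma^p_n(w)+O(n^{-(d+1)/2}),
\]
where $\beta=O(\tau^{d/2})$ does not depend on $w$. We integrate $w$ against it. By (a), we may restrict to $|w|\le C\sqrt n\log(en)$, at a cost of $O(1)$. The error term then contributes $O(\Lambda(n))$. In the main term, replacing $\psi_p\psi_{-p}$ by its mean on each cube costs $O(1)$, and what is left is odd in $w$. Thus $|\E W_n|\le C\Lambda(n)$. Using (a) for times less than $1$, we conclude that
\begin{equation}\label{e_mean}
|\E q_\theta-q|\le C\Lambda(n)/\tau\qquad\text{for all }\theta\le n .
\end{equation}

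After time $\sigma$, the path is a bridge of duration $\tau-\sigma$ and velocity $q_\sigma$. Hence, on the event $\{|q_\sigma-q|\le1\}$, the same estimate bounds the conditional mean of $q_n-q_\sigma$ by $C\Lambda(n)/\tau$. By (a), the complementary event has probability at most $Ce^{-c\sqrt\tau}$, and its contribution is negligible by the Cauchy-Schwarz inequality. With \eqref{e_mean}, this gives $|\E q_\sigma-q|\le C\Lambda(n)/\tau$. Finally, $\ell$ is smooth and grows quadratically, so
\[
|\ell(q_\sigma)-\ell(q)+p\cdot(q_\sigma-q)|\le C|q_\sigma-q|^2 .
\]
By (a), the right side has mean at most $Cn/\tau^2\le C/\tau$. This proves (c).
\end{proof}

\end{document}
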